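\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Ru}{\textsc{Ru}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\fra}{\mathrel{\#^{?}}}
\newcommand{\rel}{\longrightarrow}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\nul}{\mathit{null}}
\newcommand{\out}{\mathit{out}}
\newcommand{\new}{\mathit{new}}
\newcommand{\summ}{\mathit{sum}}
\newcommand{\para}{\mathit{par}}
\newcommand{\rep}{\mathit{rep}}
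\newcommand{\outA}{\mathit{outA}}
\newcommand{\boutA}{\mathit{boutA}}

\title{A Corrected Rule Format Theorem for Nominal Process Calculi,\\ with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceto et al.\ (CONCUR 2017) state that every specification in their
alpha-conversion-of-residuals (ACR) format induces a nominal transition system. We show
that the statement is false, and that it fails on their specification of the early
pi-calculus. The cause is that the format lets a rule discard part of its source. Under
the same hypotheses we prove equivariance, and alpha-conversion for all names that are not
discarded, the latter by one short induction on proof trees. The original conclusion
follows for specifications that drop no variable. We also repair the specification of the
pi-calculus.
\end{abstract}

\section{Introduction}

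The aim of this paper is to establish, by as simple an argument as possible, what the ACR
format of Aceto, F\'abregas, Garc\'ia-P\'erez, Ing\'olfsd\'ottir and
Ortega-Mall\'en~\cite{AFGIO17} guarantees. The format is a syntactic condition on the
operational rules of a calculus with binders. The main theorem of~\cite{AFGIO17} (`Rule
format for NTSs', in Section~5 there) asserts that rules in this format always induce a
\emph{nominal transition system} (NTS) in the sense of Parrow \emph{et
al.}~\cite{PBEGW15}. That is, the transitions are closed under permutations of names, and
a name bound by an action may be replaced by any name that is fresh for the action and the
derivative.

\emph{That theorem is false as stated, so we cannot prove it at full strength.} After
recalling the setting (Sections~\ref{sec:prelim} and~\ref{sec:spec}), we refute it with a
single axiom scheme (Prop.~\ref{prop:false}). We then keep its hypotheses and prove its
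conclusion with one proviso: neither of the two names being exchanged is lost, in the
proof of the transition, through a variable that a rule drops (Thm.~\ref{thm:main}). When
no variable is dropped the proviso is vacuous and we obtain an NTS.

The plan of showing that both names are fresh for the source, and then swapping them, is
taken from~\cite{AFGIO17}. The argument sketched there uses two inductions on an ordinal
stratification, and rests on a confluent and terminating rewrite system for freshness
assertions. We use a single induction on proof trees for both names, and need neither the
ordinals nor any rewriting theory. Only elementary facts about nominal sets are assumed.

Section~\ref{sec:pi} turns to the early $\pi$-calculus. Its rules show that the proviso is
needed for each of the two names, and changing two of them restores an NTS.
Section~\ref{sec:concl} discusses related work and concludes.

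\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Nominal sets}
Let $a,b,c,d$ range over a countably infinite set of \emph{atoms}, and $\pi$ over its
finite permutations, which are the products of transpositions $(a\,b)$. A \emph{nominal
set} carries an action of these permutations in which each element $s$ has a least finite
support $\supp(s)$. We write $a\fr s$, read `$a$ is fresh for $s$', for $a\notin\supp(s)$,
and $\ab{a}s$ for the abstraction of $a$ in $s$. The following facts are
standard~\cite[Chs.~2--4]{Pit13}.
\begin{itemize}
\item[(N1)] $a\fr\pi\cdot s$ iff $\pi^{-1}a\fr s$.
\item[(N2)] If $a\fr s$ and $b\fr s$, then $(a\,b)\cdot s=s$.
\item[(N3)] Tupling, abstraction and injections into disjoint unions commute with
  permutations. The support of a tuple is the union of the supports of its components,
  injections preserve support, and $\supp(\ab{a}s)=\supp(s)\setminus\{a\}$.
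\item[(N4)] If $b\fr\ab{a}s$, then $(a\,b)\cdot s$ is the unique $s'$ with
  $\ab{b}s'=\ab{a}s$.
\end{itemize}

\paragraph*{Nominal transition systems}
Fix nominal sets of \emph{states} and \emph{actions}, and an equivariant function giving
the \emph{binding names} $\bn(\ell)\subseteq\supp(\ell)$ of each action $\ell$. In a
transition $p\rel(\ell,p')$ we call $p$ the \emph{source}, $p'$ the \emph{derivative} and
$(\ell,p')$ the \emph{residual}.

\begin{definition}[NTS \cite{PBEGW15,AFGIO17}]
A transition relation is \emph{equivariant} if $p\rel r$ implies
$\pi\cdot p\rel\pi\cdot r$ for all $\pi$. It forms an \emph{NTS} if it is equivariant and
satisfies \emph{alpha-conversion of residuals}:
\begin{equation}\tag{$\alpha$}\label{eq:alpha}
  p\rel(\ell,p'),\quad b\in\bn(\ell),\quad a\fr(\ell,p')
  \qquad\text{imply}\qquad p\rel(a\,b)\cdot(\ell,p').
\end{equation}
\end{definition}

Note that \eqref{eq:alpha} does not assume $a$ or $b$ to be fresh for $p$.

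\section{Nominal terms and specifications}
\label{sec:spec}

The notions in this section come from~\cite{AFGIO17}. We fix a signature with one sort of
atoms and with base sorts for processes and actions. \emph{Raw terms} are the well-sorted
expressions
\[
  t ::= x \mid a \mid \pi\bullet t \mid [a]t \mid (t_1,\dots,t_k)\mid f(t),
\]
where $x$ is a variable, $f$ a function symbol and $\pi\bullet t$ a delayed permutation. A
permutation acts on a raw term by renaming all its atoms, conjugating its delayed
permutations and fixing its variables. A \emph{ground} term, one without variables,
denotes a \emph{nominal term}:
\begin{gather*}
  \sem{a}=a,\qquad \sem{\pi\bullet t}=\pi\cdot\sem{t},\qquad \sem{[a]t}=\ab{a}\sem{t},\\
  \sem{(t_1,\dots,t_k)}=(\sem{t_1},\dots,\sem{t_k}),\qquad \sem{f(t)}=f(\sem{t}).
\end{gather*}
On the right, $f$ is an injection into a disjoint union with one summand for each function
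symbol of the given base sort. States and actions are the nominal terms of the two base
sorts, and we often write a ground term for its denotation.

A \emph{ground substitution} replaces the variables in its domain by ground terms, without
avoiding capture. The letter $\varphi$ always stands for one whose domain contains all the
variables at hand, and $\sem{t}_\varphi$ abbreviates $\sem{\varphi(t)}$. A \emph{freshness
assertion} is an expression $a\fra t$. For a set $\nabla$ of assertions,
$\varphi\models\nabla$ means that $a\fr\sem{t}_\varphi$ for every $a\fra t$ in $\nabla$.

\begin{definition}[Specification and proof tree]
A \emph{specification} $\R$ is a set of rules
\begin{equation}\label{eq:rule}
  \frac{\{u_i\rel(\ell_i,u_i')\mid i\in I\}\qquad\nabla}{t\rel(\ell,t')}\ \Ru
\end{equation}
over raw terms, where the actions $\ell,\ell_i$ are ground and $\nabla$ is a finite set of
assertions. An \emph{instance} is a pair $(\Ru,\varphi)$. Its premisses and conclusion are
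obtained by applying $\sem{-}_\varphi$ to those of \Ru. A \emph{proof tree} is a tree
without infinite paths in which each node carries an instance of a rule of $\R$ with
$\varphi\models\nabla$, and the premisses at each node are the conclusions at its
children. The relation \emph{induced} by $\R$ consists of the conclusions at the roots of
proof trees.
\end{definition}

\section{Rule formats}
\label{sec:formats}

We deal first with equivariance, where the result of~\cite{AFGIO17} is correct and we
include the routine proof. A specification is in \emph{equivariant format} if its set of
rules is closed under transpositions, and hence under all permutations.

\begin{lemma}[Equivariance]\label{lem:eqv}
A specification in equivariant format induces an equivariant relation.
\end{lemma}

\begin{proof}
Put $(\pi\cdot\varphi)(x)=\pi\cdot\varphi(x)$. Then
$\sem{\pi\cdot t}_{\pi\cdot\varphi}=\pi\cdot\sem{t}_\varphi$. This follows by structural
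induction, first for ground $t$, which settles the case of a variable, and then for all
$t$. Delayed permutations use $(\pi\pi'\pi^{-1})\pi=\pi\pi'$, and the other constructors
use (N3). Now replace each instance $(\Ru,\varphi)$ in a proof tree of $p\rel r$ by
$(\pi\cdot\Ru,\pi\cdot\varphi)$. This applies $\pi$ to all premisses and conclusions, and
the assertions remain satisfied by (N1). The result is a proof tree of
$\pi\cdot p\rel\pi\cdot r$ of the same shape.
\end{proof}

The ACR format is phrased in terms of entailment between sets of assertions.

\begin{definition}[Entailment]
The \emph{normal form} of an assertion is given by recursion on its term, where $b\neq a$:
\[
\begin{array}{r@{\;=\;}l@{\qquad}r@{\;=\;}l}
  \nf(a\fra x)&\{a\fra x\} & \nf(a\fra\pi\bullet t)&\nf(\pi^{-1}a\fra t)\\
  \nf(a\fra a)&\{a\fra a\} & \nf(a\fra[b]t)&\nf(a\fra t)\\
  \nf(a\fra b)&\emptyset   & \nf(a\fra f(t))&\nf(a\fra t)\\
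  \nf(a\fra[a]t)&\emptyset & \nf(a\fra(t_1,\dots,t_k))&\bigcup_j\nf(a\fra t_j).
\end{array}
\]
It extends to sets by union. We write $\nabla\vdash\nabla'$ if $\nf(\nabla)$ contains some
$a\fra a$ or $\nf(\nabla')\subseteq\nf(\nabla)$.
\end{definition}

The rewrite rules of~\cite{AFGIO17} are the six equations other than those for $a\fra x$
and $a\fra a$, read from left to right, so this is the same entailment relation.

\begin{lemma}[Soundness]\label{lem:sound}
$\varphi\models\nabla$ iff $\varphi\models\nf(\nabla)$. Consequently,
$\varphi\models\nabla$ and $\nabla\vdash\nabla'$ imply $\varphi\models\nabla'$.
\end{lemma}

\begin{proof}
The first claim follows by induction on terms, using (N1) for delayed permutations and
(N3) for the other constructors. If $\varphi\models\nabla$, then $\nf(\nabla)$ therefore
contains no $a\fra a$. So $\nabla\vdash\nabla'$ gives $\nf(\nabla')\subseteq\nf(\nabla)$,
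whence $\varphi\models\nabla'$.
\end{proof}

\begin{definition}[ACR format \cite{AFGIO17}]\label{def:acr}
Let $S$ be a partial map from pairs of a state and an action to ordinals. An instance of
rule~\eqref{eq:rule} has \emph{defined order} if $S(\sem{t}_\varphi,\ell)$ is defined. The
map $S$ is a \emph{partial strict stratification} of $\R$ if
\begin{itemize}
\item[(S1)] every instance with $\bn(\ell)\neq\emptyset$ has defined order, and
\item[(S2)] for every instance of defined order, each $S(\sem{u_i}_\varphi,\ell_i)$ is
  defined and smaller than $S(\sem{t}_\varphi,\ell)$.
\end{itemize}
Rule~\eqref{eq:rule} \emph{drops} the variables that occur in $t$ and nowhere else in the
rule. An atom $c$ is \emph{exempt} for the rule if $c\in\supp(t)$ and
$\nf(c\fra t)=\emptyset$.

A specification is in \emph{ACR format} if it is in equivariant format and has a partial
strict stratification with the following property. Each instance of defined order has a
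\emph{witness}: a ground substitution $\gamma$, whose domain consists of dropped
variables, such that
\begin{itemize}
\item[(i)] $\{a\fra(\ell,t')\}\cup\nabla\vdash\{a\fra(\ell_i,u_i')\mid i\in I\}$ for every
  non-exempt $a$;
\item[(ii)] $\{a\fra(\ell,t')\}\cup\nabla\cup\{a\fra u_i\mid i\in I\}
  \vdash\{a\fra\gamma(t)\}$ for every non-exempt $a$;
\item[(iii)] $\nabla\cup\{b\fra u_i\mid i\in I,\ b\in\bn(\ell_i)\}
  \vdash\{b\fra\gamma(t)\}$ for every $b\in\bn(\ell)$.
\end{itemize}
\end{definition}

\begin{remark}
Two points of reading should be recorded. First, we take the arguments of $S$ to be
nominal terms, like the labels of proof trees. Second, (i) and (ii) are stated as they are
applied in \cite[Sec.~6]{AFGIO17}: to whole residuals, and also when $\bn(\ell)$ is empty.
The definition printed there has $t'$ and $u_i'$ in place of the residuals. All results of
this section hold for that variant too, once `residual' is replaced by `derivative' in
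Lemma~\ref{lem:fresh} and its proof.
\end{remark}

\begin{proposition}[Counterexample]\label{prop:false}
There is a specification in ACR format that does not induce an NTS.
\end{proposition}

\begin{proof}
Take the $\pi$-calculus constructors $\nul$, $\out(a,b,x)$ and $\new([b]x)$, and the
actions $\boutA(a,b)$ with $\bn(\boutA(a,b))=\{b\}$. Let $\R$ consist of the axioms
\[
  \new([b]x)\rel(\boutA(a,b),\nul)\qquad\text{for all atoms } a,b.
\]
This set is closed under transpositions. As there are no premisses, the constant map $0$
is a stratification and (i) holds. The variable $x$ is dropped, so we may take
$\gamma(x)=\nul$. Since $\nf(c\fra\new([b]\nul))=\emptyset$ for every atom $c$, both (ii)
and (iii) hold. Thus $\R$ is in ACR format.

Let $a,b,c$ be distinct and $p=\new([b]\out(c,c,\nul))$. Then $p\rel(\boutA(a,b),\nul)$
and $c$ is fresh for this residual, so \eqref{eq:alpha} demands
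$p\rel(\boutA(a,c),\nul)$. The source of any transition with action $\boutA(a,c)$ has the
form $\new(\ab{c}q)$, for which $c$ is fresh. But $c\in\supp(p)$.
\end{proof}

The proof sketch in~\cite{AFGIO17} aims to show that the two atoms are fresh for
$\sem{\gamma(t)}_\varphi$. The final swap, however, has to fix the actual source
$\sem{t}_\varphi$. The next definition records the difference.

\begin{definition}[Lost atoms]
Let $\R$ be in ACR format, and fix $S$ and the witnesses. An instance of defined order
with witness $\gamma$ \emph{loses} the atoms in
$\supp(\sem{t}_\varphi)\setminus\supp(\sem{\gamma(t)}_\varphi)$. A proof tree loses an
atom if one of its instances does.
\end{definition}

\begin{lemma}[Freshness for the source]\label{lem:fresh}
Let $\R$ be in ACR format. Consider a proof tree whose root has defined order, and an atom
$c$ that the tree does not lose. If $c$ is fresh for the residual of the conclusion, or is
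a binding name of its action, then $c$ is fresh for its source.
\end{lemma}

\begin{proof}
We use induction on the tree. Let the root carry $(\Ru,\varphi)$, with \Ru\ as
in~\eqref{eq:rule} and witness $\gamma$, so that $\varphi\models\nabla$. By (S2) the
induction hypothesis applies to the subtrees that prove the premisses. Since $c$ is not
lost, it suffices to show that $c$ is fresh for $\sem{t}_\varphi$ or for
$\sem{\gamma(t)}_\varphi$. We use Lemma~\ref{lem:sound} throughout.

Suppose that $c$ is fresh for the residual. If $c$ is exempt, then
$\nf(c\fra t)=\emptyset$ and so $c\fr\sem{t}_\varphi$. Otherwise (i) shows that $c$ is
fresh for the residual of every premiss, the induction hypothesis gives
$c\fr\sem{u_i}_\varphi$ for all $i$, and (ii) gives $c\fr\sem{\gamma(t)}_\varphi$.

Suppose that $c\in\bn(\ell)$. The induction hypothesis gives $c\fr\sem{u_i}_\varphi$
whenever $c\in\bn(\ell_i)$, and (iii) gives $c\fr\sem{\gamma(t)}_\varphi$.
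\end{proof}

\begin{theorem}[Corrected rule format theorem]\label{thm:main}
Let $\R$ be in ACR format. The induced relation is equivariant, and \eqref{eq:alpha} holds
whenever $p\rel(\ell,p')$ has a proof tree that loses neither $a$ nor $b$. In particular,
if no rule with an instance of defined order drops a variable, then $\R$ induces an NTS.
\end{theorem}

\begin{proof}
Equivariance is Lemma~\ref{lem:eqv}. Assume the hypotheses of \eqref{eq:alpha} and take
such a tree. Its root has defined order by (S1), so Lemma~\ref{lem:fresh} gives $a\fr p$
and $b\fr p$. By (N2) and equivariance,
\[
  p=(a\,b)\cdot p\rel(a\,b)\cdot(\ell,p').
\]
If those rules drop no variable, every witness is the identity and no atom is lost.
\end{proof}

The proof uses only where $S$ is defined, never its values. The theorem therefore remains
true when the inequality is deleted from (S2).

\section{Application to the early $\pi$-calculus}
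\label{sec:pi}

Let $\R_\pi$ be the specification of \cite[Sec.~6]{AFGIO17}, in which
$\bn(\boutA(a,b))=\{b\}$ and no other action binds a name. Only the rules that can produce
an action $\outA(a,b)$ or $\boutA(a,b)$ matter here. They are the following, for all atoms
and all ground actions $\ell$, together with the mirror images of \textsc{Sum} and
\textsc{Par}. We have merged two rules of~\cite{AFGIO17} into \textsc{Par}. The usual
restriction rule \textsc{Res} is named there but not displayed.
\begin{mathpar}
\inferrule*[right=Out]{ }{\out(a,b,x)\rel(\outA(a,b),x)}
\and
\inferrule*[right=Open]{x\rel(\outA(a,b),y)\\ b\fra a}{\new([b]x)\rel(\boutA(a,b),y)}
\and
\inferrule*[right=Sum]{x\rel(\ell,y)}{\summ(x,z)\rel(\ell,y)}
\and
\inferrule*[right=Par]{x\rel(\ell,y)\\ \{b\fra z\mid b\in\bn(\ell)\}}
  {\para(x,z)\rel(\ell,\para(y,z))}
\and
\inferrule*[right=Rep]{x\rel(\ell,y)}{\rep(x)\rel(\ell,\para(y,\rep(x)))}
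\and
\inferrule*[right=Res]{x\rel(\ell,y)\\ c\fra\ell}{\new([c]x)\rel(\ell,\new([c]y))}
\end{mathpar}

We confirm that $\R_\pi$ is in ACR format. It is closed under transpositions. Let
$S(p,\ell)$ be the number of function symbols in $p$ when $\ell$ is an output or a bound
output, and undefined otherwise. Then (S1) and (S2) hold. Take $\gamma(z)=\nul$ in
\textsc{Sum} and the identity elsewhere. The abstracted atoms of \textsc{Open} and
\textsc{Res} are exempt, so the abstractions can be ignored in (i) and (ii). Condition (i)
holds because each atom and variable in the residual of a premiss occurs in the residual
of the conclusion. Condition (ii) holds because each remaining atom and each variable of
$\gamma(t)$ occurs in that residual or is the source of the premiss. Condition (iii) is
vacuous for \textsc{Out}, and for \textsc{Open} its right-hand side has empty normal form.
In the other rules its left-hand side contains $b\fra x$, and in \textsc{Par} also
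$b\fra z$, which is all that is needed.

Among these rules only those for choice drop a variable. By Theorem~\ref{thm:main}, the
calculus without choice induces an NTS. With choice it does not, and losing either of the
two atoms in \eqref{eq:alpha} can be responsible. In both examples $a,b,c$ are distinct.

\begin{example}[The new name is lost]\label{ex:new}
Let $p=\new([b]\summ(\out(a,b,\nul),\out(c,c,\nul)))$, that is,
$(\nu b)(\overline{a}b+\overline{c}c)$. Rules \textsc{Out}, \textsc{Sum} and \textsc{Open}
prove $p\rel(\boutA(a,b),\nul)$, losing only $c$. Although $c$ is fresh for the residual,
$p\rel(\boutA(a,c),\nul)$ is not provable. The last rule cannot be \textsc{Open}, because
$c\in\supp(p)$, nor \textsc{Res}, because the derivative is $\nul$.
\end{example}

\begin{example}[The binding name is lost]\label{ex:old}
Let $q=\summ(\new([b]\out(a,b,\nul)),\out(b,b,\nul))$. Rules \textsc{Out}, \textsc{Open},
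\textsc{Sum} and \textsc{Rep} prove
\[
  \rep(q)\rel(\boutA(a,b),\para(\nul,\rep(q))),
\]
losing only $b$. Converting $b$ to $c$ gives the derivative
$\para(\nul,\rep((b\,c)\cdot q))$. Every bound output of $\rep(q)$ comes from \textsc{Rep}
and has a derivative $\para(q',\rep(q))$. As $(b\,c)\cdot q\neq q$, the converted
transition is not provable. Here $c$ is fresh even for the source, so adding that
assumption to \eqref{eq:alpha} would not rescue the original theorem.
\end{example}

Both failures can be removed. Let $\R_\pi'$ be obtained from $\R_\pi$ by adding the
assertions $\{b\fra x\mid b\in\bn(\ell)\}$ to \textsc{Rep}, and by replacing \textsc{Open}
with the opening rule of Milner, Parrow and Walker~\cite{MPW92}, which in our notation
reads
\begin{mathpar}
\inferrule*[right=Open$'$]{x\rel(\outA(a,c),y)\\ c\fra a\\ b\fra(a,[c]y)}
  {\new([c]x)\rel(\boutA(a,b),(c\,b)\bullet y)}
\end{mathpar}
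The case $b=c$ is \textsc{Open}. For distinct $a,b,c$ the rule violates (iii), so we argue
directly.

\begin{proposition}\label{prop:pi}
$\R_\pi'$ induces an NTS.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:eqv} gives equivariance. Let $p\rel(\ell,p')$ with $\ell=\boutA(a,b)$, let
$d\fr(\ell,p')$ and put $\sigma=(b\,d)$. We prove $p\rel\sigma\cdot(\ell,p')$ by induction
on the height of the proof tree, which is finite, with cases on the last rule.

\textsc{Open}$'$. Let $q$ be the value of $y$. By (N4), $\ab{c}q=\ab{b}p'$, so
$d\fr(a,\ab{c}q)$. The rule with $d$ in place of $b$ thus applies to the same premiss and
yields the residual $(\boutA(a,d),(c\,d)\cdot q)$. This equals $\sigma\cdot(\ell,p')$,
since $a\notin\{b,d\}$ and $(c\,d)\cdot q=\sigma\cdot p'$ by the uniqueness in (N4).

\textsc{Sum}, \textsc{Par}, \textsc{Rep}. The atom $d$ is fresh for the residual of the
premiss. Convert that residual by the induction hypothesis, and apply the rule with action
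$\sigma\cdot\ell$. In \textsc{Par} and \textsc{Rep} a process $s$ is copied from the
source to the derivative. We have $b\fr s$ by the assertion in the rule and $d\fr s$ by
assumption. Hence the new assertion holds and $\sigma\cdot s=s$, as required.

\textsc{Res}. The restricted atom $c$ is fresh for $(p,\ell,p')$. Swapping it throughout
the tree with an atom fresh for $(p,\ell,p',d)$, as in Lemma~\ref{lem:eqv}, changes
neither the conclusion nor the height. We may therefore assume $c\neq d$. Then $d$ is
fresh for the residual of the premiss, which we convert by the induction hypothesis. Since
$c\fr\ell$, we have $c\neq b$, so $\sigma$ fixes $c$ and $c\fr\sigma\cdot\ell$. Applying
\textsc{Res} again gives $p\rel\sigma\cdot(\ell,p')$.
\end{proof}

\section{Conclusions and future work}
\label{sec:concl}

The framework, the format and the idea of reducing alpha-conversion to freshness for the
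source are due to Aceto \emph{et al.}~\cite{AFGIO17}. The syntax-directed treatment of
freshness assertions goes back to Urban, Pitts and Gabbay~\cite{UPG04} and to Fern\'andez
and Gabbay~\cite{FG07}. Our additions are the counterexamples, of which we know no earlier
record, the corrected theorem with its proof, and Proposition~\ref{prop:pi}, whose opening
rule comes from~\cite{MPW92}.

Our claims concern the text of~\cite{AFGIO17}. Its extended version~\cite{AFGIO19}
replaces delayed permutations by renamings and gives detailed proofs. We have not checked
our results against the format as defined there, but none of our counterexamples uses a
delayed permutation. Bengtson and Parrow~\cite{BP09} take another route: the binding names
of an action bind in the residual itself, so that \eqref{eq:alpha} holds by construction.

By Examples~\ref{ex:new} and~\ref{ex:old}, no sound format for NTSs can admit $\R_\pi$. We
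leave open the design of a natural syntactic format that covers both $\R_\pi'$ and the
specifications in ACR format that drop no variable.

\end{document}
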